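# Matrix completion and stable rank one for $H^\infty$ on Riemann surfaces with a Forelli kernel

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be an unbranched covering of a Carathéodory hyperbolic Riemann surface $Y$ of finite type. Brudnyi [B1] proved that an $n\times k$ matrix over $H^\infty(X)$ whose $k\times k$ minors satisfy the corona condition extends to a square matrix of determinant 1. His bound depends on $Y$, on $n$ and on the corona data. He asked whether the theorem holds on the surfaces of Jones and Marshall [JM], those on which the critical points of the Green function form an interpolating sequence.

The strongest related results that I know are as follows.

* For the disk and surfaces of finite type, completion is due to Tolokonnikov [To1]. Bass stable rank one is due to Treil [Tr] for the disk and to Tolokonnikov [To2] for finite type.
* For coverings of compact *bordered* surfaces, without punctures, $H^\infty$ is projective free (Brudnyi–Sasane [BS]) and has stable rank one (Brudnyi [B4]). Either property implies that left invertible matrices can be completed.
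* For certain plane domains of Behrens type, stable rank one is proved in [To2] and projective freeness in [B3].

We answer Brudnyi's question, remove the dependence on the size of the matrix, and prove both stronger properties on a class containing all his coverings and the Jones–Marshall surfaces.

**Definition.** Let $X=\mathbb D/\Gamma$ be a hyperbolic Riemann surface. A *Forelli kernel of norm at most $K$* is a family $(m_z)_{z\in\mathbb D}$ of finitely additive complex measures on the subsets of $\Gamma$ such that each function $z\mapsto m_z(A)$ is holomorphic and
$$m_z(\Gamma)=1,\qquad |m_z|(\Gamma)\le K,\qquad m_{\gamma z}(\gamma A)=m_z(A).$$

The classical example [F] is $m_z(\{a\})=h(a^{-1}z)$, where $h\in H^\infty(\mathbb D)$, $\sum_\gamma h\circ\gamma=1$ and $\sum_\gamma|h\circ\gamma|\le K$. Carleson's homogeneous Denjoy domains have such an $h$ ([C2]; see [B2, §9]). Finite additivity lets us include punctures.

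In Theorems 1–4, $X=\mathbb D/\Gamma$ has a Forelli kernel of norm at most $K$. Hilbert spaces are separable, and matrices carry the operator norm.

**Theorem 1.** *Let $A$ be an $n\times k$ matrix over $H^\infty(X)$, $k<n$, with $\|A\|_\infty\le1$ and*
$$\det A^*A=\sum|k\times k\text{ minors of }A|^2\ge\delta^2>0 .$$
*Then $A$ forms the first $k$ columns of a matrix $\widetilde A\in SL_n(H^\infty(X))$ with $\|\widetilde A^{\pm1}\|_\infty\le C(K,\delta)$. The constant is independent of $n$ and $k$.*

**Theorem 2.** *Let $Q\in H^\infty(X,B(H))$ be idempotent. There are a Hilbert space $H_0$ and holomorphic maps $U:X\to B(H_0,H)$, $V:X\to B(H,H_0)$, bounded by $C(K,\|Q\|_\infty)$, with $UV=Q$ and $VU=I$. In particular, $H^\infty(X)$ is projective free, and every left invertible bounded holomorphic operator function on $X$ can be completed to an invertible one.*

**Theorem 3.** *If $f,g\in H^\infty(X)$ have norm at most 1 and $|f|+|g|\ge\delta>0$, there is $h\in H^\infty(X)$ with $\|h\|_\infty+\|(f+gh)^{-1}\|_\infty\le C(K,\delta)$. Thus $H^\infty(X)$ has stable rank one.*

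Theorems 1 and 2 rest on an exact criterion for a flat unitary bundle to have a bounded holomorphic frame. Let $d$ be the hyperbolic distance of curvature $-1$, and put $\ell(\gamma)=\inf_z d(z,\gamma z)$. Call $F$ *$\rho$-equivariant* if $F\circ\gamma=\rho(\gamma)F$ for all $\gamma\in\Gamma$.

**Theorem 4.** *Let $\rho$ be a unitary representation of $\Gamma$ on $H$. A $\rho$-equivariant holomorphic $F:\mathbb D\to GL(H)$ with $F^{\pm1}$ bounded exists if and only if, for some $L$,*
$$\|\rho(\gamma)-I\|\le L\,\ell(\gamma)\qquad(\gamma\in\Gamma).$$
*One can then take $\|F^{\pm1}\|_\infty\le C(K,L)$.*

**Theorem 5.**

(a) *If a holomorphic map $X\to Y$ of hyperbolic surfaces is injective on $\pi_1$, and $Y$ has a Forelli kernel of norm at most $K$, then so does $X$.*

(b) *Every Carathéodory hyperbolic surface of finite type has a Forelli kernel.*

(c) *Let $X$ have a Green function $G=G(\cdot,o)$ and be regular, meaning that $\{G\ge t\}$ is compact for $t>0$. Suppose that the critical points of $G$, listed with multiplicity, are interpolating for $H^\infty(X)$, or that their lifts are interpolating for $H^\infty(\mathbb D)$. Then $X$ has a Forelli kernel.*

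Part (c) is a version of the Forelli-type theorem of [JM]. We prove it in the form we need, for both meanings of "interpolating".

**What is new.** By (a) and (b), Theorem 1 contains the theorem of [B1] and makes it dimension-free. By (c), it answers the question asked there. Theorems 2 and 3 extend projective freeness and stable rank one to coverings of punctured surfaces, Jones–Marshall surfaces, homogeneous Denjoy domains, and all their coverings and $\pi_1$-injective subdomains. We do not claim to recover the results on Behrens-type domains. For compact bordered surfaces, Theorem 4 is classical [AD].

A Forelli kernel solves linear problems by averaging, but averaging destroys invertibility. Our main step (§3) shows that the kernel also constrains the geometry: $X$ can be cut along a Carleson set into pieces with cyclic fundamental group.

### Results quoted

Besides standard Hardy space theory [G] and hyperbolic geometry, we use the following.

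* **Factorization** [D]. A bounded, uniformly positive, weakly measurable operator function on the circle equals $O^*O$ with $O^{\pm1}\in H^\infty(\mathbb D,B(H))$.
* **Treil–Wick** [TW]. Let $A$ be a bounded holomorphic matrix function on $\mathbb D$ with $A^*A\ge\delta^2I$, and let $\Pi$ be the orthogonal projection onto its range. If $\|\partial_z\Pi\|^2\le\partial_z\partial_{\bar z}\varphi$ with $0\le\varphi\le M$, then $A$ has a holomorphic left inverse bounded by $C(M)/\delta$.
* **Treil** [Tr]. Theorem 3 holds for the disk.
* **Hall's lemma** (see [MS]). The harmonic measure at $0$ of a compact subset of $\mathbb D$ is at least an absolute constant times the length of its radial projection.
* **Carleson** [C1]. If $b$ is a Blaschke product and $\varphi$ is holomorphic with $|\varphi|\le1$ on $\{|b|<\varepsilon\}$, then some $H^\infty$ function of norm at most $C(\varepsilon)$ equals $\varphi$ at the zeros of $b$.

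## 2. Conventions

All statements are quantitative. Constants in a conclusion depend only on $K$ and on the constants in the hypotheses, never on $\Gamma$ or $\dim H$. Derivatives, forms and Lipschitz constants are measured hyperbolically. We write $[x,y]$ for a geodesic segment, $B(x,r)$ for a hyperbolic ball, and $N_r(E)=\{z:d(z,E)\le r\}$. "Cyclic" includes "trivial".

**Hyperbolic geometry.** Neighbourhoods of convex sets are convex. We also use two elementary facts.

**(H1)** Each side of a triangle lies within distance 1 of the union of the other two. A vertex with angle at least $\pi/2$ lies within distance 1 of the opposite side.

**(H2)** Suppose the orthogonal projections of $x,x'$ to a line lie on opposite sides of a point $y$ of the line, at distances at least $a$. Then $d(y,[x,x'])\le\operatorname{arsinh}(1/\sinh a)$. For $a=1$ this is less than 1.

**Carleson sets.** Put
$$w_x(E)=\sup\Big\{\sum_{z\in Z}e^{-d(x,z)}:\ Z\subset E\text{ is 1-separated}\Big\}.$$
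Call $E$ *Carleson* if $\sup_xw_x(E)<\infty$. The function $w_x$ is subadditive and has the following properties.

**(W1)** $w_x(N_r(E))\le C_rw_x(E)$. If a family $(z_i)$ in $E$ has at most $n$ members in each unit ball, then $\sum e^{-d(x,z_i)}\le Cn\,w_x(E)$.

**(W2)** For closed $E$, the following are at most $Cw_x(E)$: the Green potential at $x$ of hyperbolic area on $E$, and the average of $\operatorname{length}(r\cap E)$ over rays $r$ from $x$.

**(W3)** If $T$ is a ray, a line, a horodisk or a neighbourhood of a line, then $w_x(\partial T)\le Ce^{-d(x,T)}$.

The first two follow by covering $E$ with unit balls and using polar coordinates. For (W3), take $x=0$. Then $\partial T$ consists of at most two circular arcs, of Euclidean length $O(e^{-d(0,T)})$, and this length controls $w_0(\partial T)$.

Call $E$ *admissible* if it is closed, $\Gamma$-invariant and Carleson, and $d(z,\gamma z)\ge c>0$ for all $z\in E$ and $\gamma\ne1$. Finite unions and $r$-neighbourhoods of admissible sets are admissible.

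**Averaging.** For a bounded operator function $\varphi$ on $\mathbb D$, define weakly
$$\mathcal A\varphi(z)=\int_\Gamma\varphi(a^{-1}z)\,dm_z(a).$$
The operator $\mathcal A$ produces invariant functions, fixes constants, and has norm at most $K$.

If $\varphi$ solves an equation $\bar\partial\varphi=\alpha\varphi+\varphi\alpha'+\beta$ with smooth invariant coefficient forms, so does $\mathcal A\varphi$. Indeed, all translates of $\varphi$ solve this equation, so their derivatives are locally uniformly bounded. Also $m_z$ is holomorphic in norm. We may therefore differentiate under the integral.

**Smoothing** means convolution with a smooth nonnegative function of $d$, of integral 1 and small support. It preserves equivariance, and it preserves holomorphic functions locally. It turns a bounded Lipschitz function into a uniformly close function with bounded derivatives of every order.

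## 3. The geometry of a Forelli kernel

**Lemma 1.** *There are sets $S_x\subset\mathbb D$, for $x\in\mathbb D$, such that*
$$S_{\gamma x}=\gamma S_x,\qquad [x,y]\subset S_x\cup S_y,\qquad w_x(S_x)\le CK .$$

*Proof.* Put
$$A(x,z)=\{a\in\Gamma: d(z,[x,a0])\le1\},\qquad S_x=\{z:|m_z|(A(x,z))\ge\tfrac12\}.$$
Equivariance is clear. If $z\in[x,y]$, then $A(x,z)\cup A(y,z)=\Gamma$ by (H1). Since $|m_z|(\Gamma)\ge1$, the second property follows.

For the third, use a disk coordinate centred at $x$. Let $Z\subset S_x$ be finite and 1-separated. Choose a finite partition $(E_i)$ of $\Gamma$ so fine that the functions $h_i(z)=m_z(E_i)$ satisfy
$$\sum_{E_i\subset A(x,z)}|h_i(z)|\ge\tfrac13\qquad(z\in Z).$$
The set $Z_i=\{z\in Z:E_i\subset A(x,z)\}$ is separated and lies within distance 1 of a radius. Hence $\sum_{z\in Z_i}(1-|z|)\delta_z$ is a Carleson measure with an absolute constant. The Carleson embedding theorem gives
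$$\tfrac13\sum_{z\in Z}(1-|z|)\le\sum_i\sum_{z\in Z_i}(1-|z|)|h_i(z)|\le C\sum_i\|h_i\|_{H^1}\le CK.\qquad\square$$

**Lemma 2.** *Let $P$ be an invariant, $\varepsilon$-separated Carleson set. For $p\in P$, let $I_p$ be a set of directions at $p$ of measure at least $\varepsilon$, chosen equivariantly. Then there is an equivariant family of geodesic rays $r_p$ from $p$, with directions in $I_p$, such that:*

1. *each unit ball meets $r_p$ for at most $C$ indices $p$;*
2. *the set $\bigcup_p r_p$ is admissible.*

*Proof.* By Lemma 1, (W1), (W2) and Chebyshev's inequality, there is $L$ such that
$$\operatorname{length}(r_p\cap N_2(S_p))\le L\tag{1}$$
outside a set of directions of measure $\varepsilon/3$. Put $R=L+5$. Likewise there is $L'$ such that
$$\operatorname{length}(r_p\cap N_{R+3}(S_p\cup P))\le L'\tag{2}$$
outside another such set. Choose rays satisfying (1) and (2) at orbit representatives, and translate them.

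We claim that for $q\in P$ and every $x\in\mathbb D$,
$$[q,x]\cap N_2(r_q)\subset N_R(S_x\cup P).\tag{3}$$
Suppose $y$ belongs to the left side but not the right. Then $[q,y]\subset N_2(r_q)$ by convexity. The last $R$ units of $[q,y]$ miss $S_x$, so they lie in $S_q$. Their nearest-point projection to $r_q$ has length at least $R-4>L$ and lies in $N_2(S_q)$. This contradicts (1).

*Bounded overlap.* Centre the coordinate at the centre of the given unit ball. Let $P_0$ be a finite set of indices whose rays meet that ball.

For distinct $p,q\in P_0$, let $y$ be the point of $[p,q]$ nearest to $0$. Convexity gives $[0,p]\subset N_1(r_p)$, and similarly for $q$. So (H1) gives $y\in N_2(r_p)\cap N_2(r_q)$. By (3),
$$y\in N_2(r_p)\cap N_R(S_p\cup P).$$
By (2), this set is covered by boundedly many unit balls.

Since $d(p,q)\ge\varepsilon$, computing the Euclidean length of $[p,q]$ gives $|p-q|\asymp e^{-d(0,y)}$. Hence, for each fixed $p$, the scale $\lfloor\log_2|p-q|\rfloor$ takes at most $J$ values, with $J$ bounded.

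A finite planar set with this property has at most $64^J$ points. Indeed, if its diameter is $D>0$, split it into 64 parts of diameter less than $D/4$. Every point is at distance at least $D/2$ from some other point, so it sees at most $J-1$ scales within its own part. Induction on $J$ proves the bound, and with it assertion 1.

*Admissibility.* The union is closed by assertion 1. If $z\in r_p$ and $\gamma\ne1$, the rays $\gamma^jr_p$ with $0\le j<1/d(z,\gamma z)$ all meet $B(z,1)$. Thus $d(z,\gamma z)\ge c$.

Finally, fix $x$ and let $y_q$ be the point of $r_q$ nearest to $x$. By (H1) and (3), $y_q\in N_{R+1}(S_x\cup P)$. By (W3), assertion 1 and (W1),
$$w_x\Big(\bigcup_q r_q\Big)\le C\sum_qe^{-d(x,y_q)}\le Cw_x(S_x\cup P)\le C.\qquad\square$$

**Lemma 3.** *There is an admissible set $\Sigma$ such that every component of $\mathbb D\setminus\Sigma$ has cyclic stabilizer in $\Gamma$.*

*Proof.* Call $x$ a *root* of $z$ if $d(z,S_x)>50$. Let $S$ be the set of points having no root. It is invariant. It is Carleson because $S\subset N_{50}(S_x)$ for every $x$.

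Let $\Lambda\subset\Gamma$ be a noncyclic subgroup. It is non-elementary. Let $\mathcal H$ be the convex hull of its limit set.

*Step 1: $\mathcal H$ meets $S$.* Let $\sigma$ be a unit-speed geodesic segment missing $S$. Let $\operatorname{pr}:\mathbb D\to\mathbb R$ denote orthogonal projection to the line containing it.

Suppose $\sigma(t)$ has a root $x$ with $\operatorname{pr}x\le t+1$. Let $x'$ be any root of $\sigma(t')$, where $t+10\le t'\le t+20$. The segment $[x,x']\subset S_x\cup S_{x'}$ misses $B(\sigma(t),30)$. So (H2) forces $\operatorname{pr}x'<t+3$. Iterating gives
$$\operatorname{pr}x'\le t'-7\quad\text{for all }t'\ge t+10\text{ and all roots }x'\text{ of }\sigma(t').\tag{4}$$

Suppose $\mathcal H\cap S=\emptyset$. Take hyperbolic elements $\alpha,\beta\in\Lambda$ without common fixed points, points $z,z'$ on their axes, and roots $x,x'$ of these points. After inverting $\alpha$ if necessary, the angle at $z$ between $x$ and the repelling fixed point $\alpha^-$ is at least $\pi/2$. Arrange the same for $\beta$.

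Let $\sigma:[0,t']\to\mathcal H$ join $\alpha^nz$ to $\beta^nz'$. As $n\to\infty$, we have $t'\to\infty$, $\alpha^{-n}\beta^nz'\to\alpha^-$ and $\beta^{-n}\alpha^nz\to\beta^-$. For large $n$, therefore,
$$\operatorname{pr}(\alpha^nx)\le1,\qquad\operatorname{pr}(\beta^nx')\ge t'-1.$$
This contradicts (4).

*Step 2: the thin part.* For a generator $\gamma$ of a nontrivial maximal cyclic subgroup of $\Gamma$, put $T_\gamma=\{z:d(z,\gamma z)\le\varepsilon_0\}$. By the Margulis lemma, we can fix an absolute $\varepsilon_0<1$ so that the sets belonging to distinct subgroups are at mutual distance at least 1. Each nonempty $T_\gamma$ is a line, a neighbourhood of a line, or a horodisk.

We show that $\bigcup\partial T_\gamma$ is Carleson. Fix $x$. It lies in at most one $T_\gamma$. For each of the others, let $p_\gamma$ be its point nearest to $x$.

The segment $[p_\gamma,\gamma p_\gamma]$ has length $\varepsilon_0$ and lies in $T_\gamma$. Its endpoints are its nearest points to $x$ and $\gamma x$ respectively. By (H2), the segment $[x,\gamma x]\subset S_x\cup\gamma S_x$ passes within a bounded distance of $p_\gamma$. Since $\gamma$ moves $p_\gamma$ by only $\varepsilon_0$, it follows that $p_\gamma\in N_C(S_x)$. The points $p_\gamma$ are 1-separated, so
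$$\sum w_x(\partial T_\gamma)\le C+C\sum e^{-d(x,p_\gamma)}\le C.$$

Thus $S'=(S\setminus\bigcup T_\gamma)\cup\bigcup\partial T_\gamma$ is invariant and Carleson, and each orbit in it is $\varepsilon_0$-separated. The hull $\mathcal H$ is connected, meets $S$, and is contained in no $T_\gamma$. Hence it meets $S'$.

*Step 3: cutting.* Let $P\subset S'$ be a maximal invariant $\varepsilon_0$-separated set. Then $d(\mathcal H,P)\le\varepsilon_0$ for every noncyclic $\Lambda$.

Divide the directions at each $p\in P$ equivariantly into twelve equal arcs, and apply Lemma 2 twelve times. Let $\Sigma$ be the union of all the rays. The rays from $p$ cut $\mathbb D$ into sectors of angle at most $\pi/3$.

Suppose a noncyclic $\Lambda$ stabilized a component of $\mathbb D\setminus\Sigma$. For every $p\in P$, its limit set would lie in the ideal boundary of a single sector at $p$. Then $d(\mathcal H,p)\ge\operatorname{arcosh}2>1$ for every $p$, a contradiction. $\square$

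## 4. Extension across an admissible set

In extending a map into $GL(H)$, one meets a loop around each 2-cell. We carry these loops to infinity along the rays of Lemma 2, which play the role of the slits in [Tr].

**Lemma 4.** *Let $\Sigma$ be admissible, $0<\eta<1$, and $\rho$ a unitary representation. Let $F_0:\mathbb D\setminus\Sigma\to GL(H)$ be $\rho$-equivariant and locally Lipschitz, with $F_0^{\pm1}$ and $dF_0$ bounded.*

*Then there are an admissible union $\mathcal R$ of rays starting in $N_\eta(\Sigma)$, and a $\rho$-equivariant Lipschitz map $F:\mathbb D\to GL(H)$ with $F^{\pm1}$ bounded, such that $F=F_0$ outside $N_\eta(\Sigma\cup\mathcal R)$. The directions of the rays may be required to lie in prescribed equivariant sets of measure at least $\pi$.*

*Proof.* Take $\varepsilon$ much smaller than both $\eta$ and the injectivity radius on $N_2(\Sigma)$. Take a maximal invariant $\varepsilon$-separated subset of $N_2(\Sigma)$. Subdivide its Delaunay cells equivariantly. This triangulates a neighbourhood of $N_1(\Sigma)$, with sides in $[\varepsilon,2\varepsilon]$ and angles bounded below. The group acts freely on the simplices.

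Let $U$ be the union of the closed triangles meeting $\Sigma$. Then $\Sigma\subset\operatorname{int}U$. Let $P$ be the set of their incentres. Choose $\varepsilon'\asymp\varepsilon$ so that each $B(p,3\varepsilon')$ lies in its triangle.

Define $F_1=F_0$ off $\operatorname{int}U$. Assign unitary values equivariantly at the remaining vertices, and extend equivariantly along the remaining edges. This can be done with uniform bounds, since an invertible $g=e^{iB}|g|$, with $B=B^*$ and $\|B\|\le\pi$, is joined to $I$ by the path $e^{itB}|g|^t$. In each triangle, extend $F_1$ to be constant along radii from the incentre. Then $F_1$ is defined off $P$, and its derivative is bounded outside the balls $B(p,\varepsilon')$.

Choose rays $r_p$ by Lemma 2. Let $\vartheta_p\in[-\pi,\pi]$ be the polar angle at $p$, equal to $\pm\pi$ on $r_p$. Take a Lipschitz function $\chi$ equal to 1 on $[0,\varepsilon']$ and 0 on $[2\varepsilon',\infty)$. Put
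$$\theta_p(z)=\chi(d(z,r_p))\,\vartheta_p(z)\in\mathbb R/2\pi\mathbb Z.$$
This map equals $\vartheta_p$ on $B(p,\varepsilon')\setminus\{p\}$ and is uniformly Lipschitz outside that ball.

Modify $\theta_p$ on each ball $B(q,2\varepsilon')$, $q\in P\setminus\{p\}$, that meets its support. To do so, take a bounded real lift and multiply it by a cutoff equal to 0 on $B(q,\varepsilon')$ and to 1 near the boundary. Do this equivariantly. The new $\theta_p$ is supported in $N_\eta(r_p)$.

Enumerate the orbits $P_1,P_2,\dots$ in $P$. Near $p\in P_j$, write $F_1=\Lambda_p(\vartheta_p)$, where $\Lambda_p$ is a Lipschitz loop. Since $\Lambda_{\gamma p}=\rho(\gamma)\Lambda_p$, the loop
$$\lambda_j(t)=\Lambda_p(t)^{-1}\Lambda_p(0)$$
depends only on $j$. The function $\Theta_j=\sum_{p\in P_j}\theta_p$ is invariant. Set
$$F=F_1\,\lambda_1(\Theta_1)\,\lambda_2(\Theta_2)\cdots.$$
By Lemma 2, only boundedly many $\theta_p$ are nonzero on any unit ball. This gives the required bounds outside the balls $B(p,\varepsilon')$. On $B(p,\varepsilon')\setminus\{p\}$ we have $F=\Lambda_p(0)$, so the singularities have disappeared. $\square$

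## 5. Holomorphic correction

Let $E$ be a closed Carleson set. Let $\mathcal B$ be the Banach algebra of bounded continuous maps $\mathbb D\to B(H)$ which, together with their adjoints, have strong radial limits almost everywhere. It contains $H^\infty(\mathbb D,B(H))$.

**Lemma 5.** *There is a linear operator $\mathcal D$ from bounded continuous $B(H)$-valued $(0,1)$-forms supported in $E$ to $\mathcal B$, such that $\bar\partial\mathcal D\beta=\beta$ and $\|\mathcal D\beta\|_\infty\le C\sup|\beta|$.*

*Proof.* We use Jones's functions [J]. Let $(z_j)$ be a maximal 1-separated subset of $E$, ordered by nondecreasing modulus. Put $\kappa_j=1-|z_j|^2$, $t_j(z)=\kappa_j^2/|1-\bar z_jz|^2$, and
$$f_j(z)=\Big(\frac{\kappa_j}{1-\bar z_jz}\Big)^2\exp\Big(-\sum_{i\ge j}\kappa_i\frac{1+\bar z_iz}{1-\bar z_iz}\Big).$$
The real part of the $i$th summand is at least $t_i(z)$. Hence
$$\sum_j|f_j|\le\sum_jt_je^{-\sum_{i\ge j}t_i}\le1.$$
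At $z=z_j$, that real part is at most $8e^{-d(z_i,z_j)}$, so $|f_j(z_j)|\ge c$. Harnack's inequality for $-\log|f_j|$ gives $|f_j|\ge c'$ on $B(z_j,2)$.

Take a partition of unity $(\chi_j)$ on $E$ subordinate to these balls. Let $v_j$ be the Cauchy transform of $\chi_j\beta/f_j$ in a disk coordinate centred at $z_j$. It is continuous on $\overline{\mathbb D}$ and bounded by $C\sup|\beta|$. Put $\mathcal D\beta=\sum f_jv_j$.

The series converges locally uniformly and has the stated derivative and bound. For $|\zeta|=1$ we have $|f_j(r\zeta)|\le4t_j(\zeta)$, and $\sum t_j$ is integrable on the circle. So radial limits exist almost everywhere, even in norm. $\square$

**Lemma 6.** *Let $\omega$ be a smooth invariant $B(H)$-valued $(0,1)$-form supported in $E$, with $\omega$ and $\partial\omega$ bounded. There is an invariant $g:\mathbb D\to GL(H)$ with $\bar\partial g=-\omega g$ and $\|g^{\pm1}\|_\infty\le C$.*

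*Proof.* We begin with an a priori bound on the disk, in the spirit of [BR].

**Claim.** *If $0\le t\le1$ and $\bar\partial g=-t\omega g$ has a solution invertible in $\mathcal B$, then it has one with $\|g^{\pm1}\|_\infty\le C_0$, where $C_0$ is independent of $t$.*

Factor $g^*g=O^*O$ on the circle and replace $g$ by $gO^{-1}$. Its boundary values are now unitary. It is smooth by elliptic regularity.

Write $t\omega=b\,d\bar z$, $D=\partial_z-b^*$ and $\bar D=\partial_{\bar z}+b$. For a unit vector $v$, the function $s=gv$ satisfies $\bar Ds=0$. Therefore
$$\partial_z\|s\|^2=\langle Ds,s\rangle,\qquad \partial_{\bar z}\partial_z\|s\|^2=\|Ds\|^2+\langle[\bar D,D]s,s\rangle.$$
By Cauchy–Schwarz,
$$\partial_{\bar z}\partial_z\log\|s\|^2\ge-2\|\partial_zb\|-2\|b\|^2.$$
Let $\psi\ge0$ be the Green potential of hyperbolic area on $E$, which is bounded by (W2). Then $\log\|s\|-C\psi$ is bounded and subharmonic, with radial upper limits at most 0 almost everywhere. Hence $\|s\|\le e^{C\|\psi\|_\infty}$.

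The rows $s=v^*g^{-1}$ satisfy $\bar\partial s=ts\omega$, and the same argument bounds them. This proves the claim.

Now take a large integer $N$, put $t_i=i/N$, and start with $g_0=I$. Given a solution $g_i$ for $t_i$ as in the claim, solve
$$u=I-N^{-1}\mathcal D(g_i^{-1}\omega g_iu)$$
by contraction in $\mathcal B$. Then $\|u-I\|_\infty\le C/N$, and $g_iu$ is an invertible solution for $t_{i+1}$. The claim supplies $g_{i+1}$. Since $C_0$ is the same at every step, one $N$ works throughout.

The functions $q_i=g_iug_i^{-1}$ satisfy
$$\bar\partial q_i=-t_{i+1}\omega q_i+t_iq_i\omega,\qquad\|q_i-I\|_\infty\le C/N\le 1/(2K),$$
provided $N$ is large enough. Their averages $\mathcal Aq_i$ are invariant, satisfy the same equations, and lie within $1/2$ of $I$. The product $g=(\mathcal Aq_{N-1})\cdots(\mathcal Aq_0)$ is the required solution. $\square$

## 6. Proofs of Theorems 4, 2 and 1

**Proof of Theorem 4.** Necessity follows from the Schwarz–Pick lemma:
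$$\|\rho(\gamma)-I\|=\|(F(\gamma z)-F(z))F(z)^{-1}\|\le\|F\|_\infty\|F^{-1}\|_\infty\,d(z,\gamma z).$$

For sufficiency, take $\Sigma$ from Lemma 3. Let $\Omega$ be a component of its complement, with stabilizer $\langle\gamma\rangle$.

If $\ell=\ell(\gamma)=0$, then $\rho(\gamma)=I$, and we put $F_\Omega=I$. Otherwise write $\rho(\gamma)=e^{iB}$ with $B=B^*$ and $\|B\|\le\pi L\ell/2$. Let $\zeta$ map $\mathbb D$ conformally onto $\{|\operatorname{Im}\zeta|<\pi/2\}$, with $\zeta\circ\gamma=\zeta+\ell$. Put
$$F_\Omega=\exp(iB\zeta/\ell).$$
This function is $\langle\gamma\rangle$-equivariant, and $\|F_\Omega^{\pm1}\|\le e^{\pi^2L/4}$ on the whole disk. In particular, its derivative is bounded.

Do this for one component in each orbit, and extend equivariantly to $F_0$ on $\mathbb D\setminus\Sigma$. Apply Lemma 4 and smooth the result. We obtain an equivariant $F_1$, holomorphic off a closed Carleson set, with $F_1^{\pm1}$ and their first two derivatives bounded.

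Apply Lemma 6 to the invariant form $\omega=F_1^{-1}\bar\partial F_1$. Then $F=F_1g$ is holomorphic and has the required properties. $\square$

**Remark.** If $\inf_{\gamma\ne1}\ell(\gamma)>0$, a Forelli kernel is also necessary for the conclusion of Theorem 4. Given a frame $F$ for the left regular representation and a unit vector $v$, the formula $m_z(\{a\})=\langle F(z)v,\delta_a\rangle\langle F(z)^{-1}\delta_a,v\rangle$ defines one.

**Proof of Theorem 2.** The reduction to a flat bundle follows [To1] and [BS]. Lift $Q$ to $\mathbb D$. By the Beurling–Lax–Halmos theorem, $QH^2(H)=\Theta H^2(H_0)$ with $\Theta$ inner. The operator $M_\Theta^*M_Q$ intertwines the shifts, so it is multiplication by a holomorphic $\Psi$. We have
$$\Theta\Psi=Q,\qquad\Psi\Theta=I,\qquad\|\Psi\|_\infty\le\|Q\|_\infty.$$

Since $Q\circ\gamma=Q$, the function $\rho(\gamma)=(\Psi\circ\gamma)\Theta$ has inverse $\Psi(\Theta\circ\gamma)$, and $(\Theta\circ\gamma)\rho(\gamma)=\Theta$. So $\rho(\gamma)$ and its inverse are isometric on the circle, hence contractive in $\mathbb D$. Thus $\rho(\gamma)$ is a unitary-valued holomorphic function, and is constant.

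Also $\Psi\circ\gamma=\rho(\gamma)\Psi$. Hence $\rho$ is a representation, and
$$\|\rho(\gamma)-I\|=\|(\Psi(\gamma z)-\Psi(z))\Theta(z)\|\le\|Q\|_\infty d(z,\gamma z).$$
Take $F$ from Theorem 4. Then $U=\Theta F$ and $V=F^{-1}\Psi$ are invariant and have the required properties.

If $A^\dagger A=I$, apply this result to $Q=I-AA^\dagger$. The block operator $(A\ \ U)$ then has inverse $\binom{A^\dagger}{V}$. $\square$

**Proof of Theorem 1.** The hypotheses give $A^*A\ge\delta^2I$. For $\Pi=A(A^*A)^{-1}A^*$, direct differentiation on $\mathbb D$ gives
$$\partial_z\Pi=(I-\Pi)A'(A^*A)^{-1}A^*,\qquad\|\partial_z\Pi\|_{HS}^2=\partial_z\partial_{\bar z}\log\det A^*A.$$
Apply the Treil–Wick theorem with $\varphi=\log(\delta^{-2}\det A^*A)$, and average the resulting left inverse. This gives a left inverse on $X$ bounded by $KC(\delta)$. Theorem 2 now gives $\widehat A=(A\ \ U)$ with $\|\widehat A^{\pm1}\|_\infty\le C(K,\delta)$.

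It remains to correct $u=\det\widehat A$ without introducing dependence on $r=n-k$. We have
$$|u|^2=\det(A^*A)\det(U^*(I-\Pi)U),\qquad V(I-\Pi)U=I.$$
So $\delta C^{-r}\le|u|\le C^r$. A holomorphic root $v=u^{1/r}$ on $\mathbb D$ therefore satisfies $|v|^{\pm1}\le C(K,\delta)$. It also satisfies $v\circ\gamma=\chi(\gamma)v$ for a character $\chi$ with $\chi^r=1$.

Suppose $d(z,\gamma z)<c$, where $c=c(K,\delta)$ is small. Then $\|\widehat A(z)^{-1}\widehat A-I\|<1$ on $[z,\gamma z]$. On this segment, $\operatorname{tr}\log(\widehat A(z)^{-1}\widehat A)$ is a logarithm of $u/u(z)$ that vanishes at both ends. Hence $\chi(\gamma)=1$.

Consequently $|\chi^j(\gamma)-1|\le(2/c)\ell(\gamma)$ for all $j$ and $\gamma$. Theorem 4 gives $\chi^j$-equivariant holomorphic functions $F_j$ with $|F_j|^{\pm1}\le C(K,\delta)$. Take $F_0=F_r=1$.

The functions $u_j=vF_{j-1}/F_j$, $1\le j\le r$, are invariant and uniformly bounded above and below. Their product is $u$. Dividing the $j$th column of $U$ by $u_j$ gives $\widetilde A$. $\square$

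## 7. Proof of Theorem 3

**Lemma 7.** *Let $f,g$ be as in Theorem 3 and let $\Sigma$ be admissible. Suppose $h_0$ is bounded, invariant and holomorphic on $\mathbb D\setminus\Sigma$, with $|f+gh_0|\ge c$ there. Then the conclusion of Theorem 3 holds.*

*Proof.* Multiply $h_0$ by an invariant Lipschitz cutoff equal to 0 on $N_1(\Sigma)$ and to 1 off $N_2(\Sigma)$. This gives a bounded Lipschitz function $h_1$. Put $u_1=f+gh_1$.

For small $c_1$, the set $\Sigma'=\{|u_1|\le c_1\}$ lies in $N_2(\Sigma)\cap\{|g|\ge c_1\}$. In particular, it is admissible.

Suppose $|g(p)|\ge c_1/2$. By the two-constants theorem and Hall's lemma, the directions of rays from $p$ that meet $\{|g|\le c_2\}$ have measure at most $C\log(2/c_1)/\log(1/c_2)$. Fix $c_2<c_1/2$ so that this is less than $\pi$.

Apply Lemma 4 to $u_1$ on $\mathbb D\setminus\Sigma'$, with $\eta=c_2/2$, using only rays on which $|g|>c_2$. We obtain an invariant Lipschitz function $u_2$ with $u_2^{\pm1}$ bounded. It differs from $u_1$ only on a Carleson set on which $|g|\ge c_2/2$. Hence
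$$h_2=h_1+(u_2-u_1)/g$$
is bounded, Lipschitz and holomorphic off a Carleson set, and $f+gh_2=u_2$.

Smooth $h_2$ to $h_3$, keeping $u_3=f+gh_3$ bounded below. Lemma 5 and averaging give a bounded invariant $v$ with $\bar\partial v=\bar\partial h_3/u_3$. Put
$$h=h_3+u_3\,\frac{e^{-gv}-1}{g},$$
where the quotient is defined by its power series. Differentiation gives $\bar\partial h=0$. Moreover $h$ is bounded, and $f+gh=u_3e^{-gv}$ is bounded below. $\square$

We first prove Theorem 3 for cyclic $\Gamma$. An invariant mean is then a Forelli kernel of norm 1, so the constants will depend only on $\delta$.

If $\Gamma$ is trivial or parabolic, use Treil's theorem on the disk or the punctured disk.

Let $\Gamma=\langle\gamma\rangle$ with $\ell=\ell(\gamma)>0$. For a small $\varepsilon=\varepsilon(\delta)$, put
$$T=\{z:d(z,\gamma z)\le\max(\varepsilon,\ell)\}.$$
This is the axis if $\ell\ge\varepsilon$, and a neighbourhood of the axis otherwise. Its boundary is admissible by (W3).

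On each side of $T$, use Lemma 2 to draw outward rays from one orbit in $\partial T$. Let $\Sigma$ be the union of these rays and $\partial T$. On each side, the rays separate the two fixed points of $\gamma$. So the components of $\mathbb D\setminus\Sigma$ outside $T$ have trivial stabilizers. Define $h_0$ on one component in each such orbit by Treil's theorem, and extend it invariantly.

If $\ell<\varepsilon$, we must also define $h_0$ inside $T$. In the strip coordinate $\zeta$ of §6,
$$T=\{\cos\operatorname{Im}\zeta\ge\sinh(\ell/2)/\sinh(\varepsilon/2)\}.$$
Thus $T$ has Euclidean distance at least $\ell/(2\varepsilon)$ from the edges of the strip. Expanding in powers of $e^{2\pi i\zeta/\ell}$ shows that $f$ and $g$ oscillate on $T$ by at most $4\sum_{j\ge1}e^{-\pi j/\varepsilon}<\delta/4$. So either $|f|\ge\delta/4$ on $T$, and we take $h_0=0$, or $|g|\ge\delta/4$ on $T$, and we take $h_0=(1-f)/g$. Lemma 7 finishes the cyclic case.

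For general $\Gamma$, take $\Sigma$ from Lemma 3. Apply the cyclic case to the stabilizer of one component in each orbit. Restrict the solution to that component, extend invariantly, and apply Lemma 7 again. $\square$

## 8. Proof of Theorem 5

Let $\pi$ denote the universal covering map. A *mean* is a finitely additive probability measure. Cyclic groups have invariant means. Hence, if the components of an invariant open set have cyclic stabilizers, we can assign means on $\Gamma$ to these components equivariantly.

### Part (a)

Lift the map to $\varphi:\mathbb D\to\mathbb D$, equivariant for an inclusion $\Gamma_X\subset\Gamma_Y$. Coset representatives give a map $\kappa:\Gamma_Y\to\Gamma_X$ with $\kappa(\gamma a)=\gamma\kappa(a)$ for $\gamma\in\Gamma_X$. Take $m^X_z=\kappa_*m^Y_{\varphi(z)}$. $\square$

### Part (b)

By Stout's theorem (see [B1, §2.3]), the surface is $Y=Z\setminus\{x_1,\dots,x_l\}$, where $Z$ is the interior of a compact bordered surface. Enlarge $Z$ by collars to $Z'$, and write $Y'=Z'\setminus\{x_1,\dots,x_l\}=\mathbb D/\Gamma$. Then $\pi^{-1}(Y)$ is the universal cover of $Y$.

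Choose a meromorphic 1-form $\alpha$ on $Z'$ without zeros and with simple poles exactly at the $x_j$. Its norm $|\alpha|$ in the hyperbolic metric of $Y'$ is bounded below on $Y$. The zero-free holomorphic function $f=dz/\pi^*\alpha$ satisfies
$$\sum_\gamma|f(\gamma z)|=\frac{\sum_\gamma(1-|\gamma z|^2)}{2|\alpha|(\pi z)}\le C\qquad(z\in\pi^{-1}(Y)).$$
Indeed, the numerator is continuous, invariant, and at most $2G_{Z'}(\pi z,\pi0)$.

Cover $Y'$ by disks and punctured disks. A partition of unity gives a smooth equivariant family of means $s_z$, locally constant over neighbourhoods of the punctures. The form $\bar\partial s$ takes values in measures of total mass zero.

Choose $\chi\in C_c^\infty(\mathbb D)$ with $\sum_\gamma\chi\circ\gamma=1$ on $\pi^{-1}(Y)\cap\operatorname{supp}\bar\partial s$. Let $v$ be $f$ times the Cauchy transform of $\chi\bar\partial s/f$. Then $\bar\partial v=\chi\bar\partial s$ and $\|v\|\le C|f|$, and $v$ has total mass zero. Therefore
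$$m_z=s_z-\sum_\gamma\gamma_*v(\gamma^{-1}z)$$
is a Forelli kernel on $\pi^{-1}(Y)$. $\square$

### Part (c)

For regular values $t>0$, the domains $X_t=\{G>t\}$ are $\pi_1$-injective bordered surfaces, with Green functions $G-t$. They exhaust $X$. Their universal covers and covering groups can be chosen to increase to $\mathbb D$ and $\Gamma$. An ultrafilter limit of uniformly bounded Forelli kernels on these covers is a Forelli kernel, by Montel's theorem.

It therefore suffices to treat $X_t$ with constants independent of $t$. From now on, write $X$ and $G$ for this bordered surface and its Green function. Let $c_1,\dots,c_N$ be the critical points, which are simple. Put $g_n=G(\cdot,c_n)$.

We use the following averaging trick of Varopoulos (see [G, Ch. VII]). Suppose all choices of unimodular constants on disjoint sets $Z_1,\dots,Z_J$ can be interpolated with norm at most $M$. Then there are bounded holomorphic functions $h_i$ with
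$$h_i|_{Z_j}=\delta_{ij},\qquad\sum_i|h_i|\le M^2.\tag{5}$$
To see this, let $\xi$ be a primitive $J$th root of unity, choose $f_k=\xi^{jk}$ on $Z_j$, and set $h_i=(J^{-1}\sum_k\xi^{-ik}f_k)^2$. Normal families extend (5) to countably many sets.

**Step 1.** *If all components of $\pi^{-1}\{\sum g_n>T\}$ have cyclic stabilizers, there is a Forelli kernel of norm at most $C(T)$.*

Take $\pi(0)=o$. Then $G\circ\pi=\sum_aG_a$, where $G_a(z)=-\log|a^{-1}z|$. As in [JM], consider
$$e_z(a)=\partial G_a/\partial(G\circ\pi).$$
This is an equivariant meromorphic $\ell^1(\Gamma)$-valued function of total mass 1. Its poles are simple and lie over the $c_n$. Over $\partial X$, all the gradients $\nabla G_a$ point inward, so $\|e\|\to1$ there. The maximum principle gives
$$\|e\|\le\exp\sum g_n.\tag{6}$$

Let $b$ be the Blaschke product with $|b|=\exp(-\sum g_n\circ\pi)$. Assign means $\nu_i$ equivariantly to the components $W_i$ of $\{|b|<e^{-T}\}$. Carleson's theorem and (5) give $h_i\in H^\infty(\mathbb D)$ with $\sum|h_i|\le C(T)$ and $h_i=1_{W_i}$ at the zeros of $b$. Replacing $h_i$ by $3h_i^2-2h_i^3$, we also get $h_i'=0$ at these zeros. Put
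$$\mu_z=\sum_ih_i(z)\nu_i,\qquad\widetilde\mu_z=\sum_ae_z(a)\,a_*\mu_{a^{-1}z}.$$

The family $\widetilde\mu$ is equivariant. Near a zero $z_0\in W_i$ of $b$, we have $a_*\mu_{a^{-1}z}=\nu_i+O((z-z_0)^2)$, uniformly in $a$. So $\widetilde\mu$ is holomorphic there, with value $\nu_i$ at $z_0$. Consequently
$$m_z=\widetilde\mu_z+(1-\widetilde\mu_z(\Gamma))\,e_z$$
is holomorphic and equivariant, with total mass 1. Since $\|e\|\to1$ at $\partial X$, the maximum principle bounds its norm by $C(T)$. This proves Step 1.

Suppose the lifted critical points of the original surface are interpolating in $\mathbb D$. A sufficiently small sublevel set of their Blaschke product then has relatively compact components [G, Ch. X, §1]. Green functions decrease on passing to $X_t$, so Step 1 applies uniformly in $t$. This settles that case.

Now suppose instead that the $c_n$ are interpolating for $H^\infty(X)$ with bound $M$. Take functions $\phi_n$ as in (5) for the sets $\{c_n\}$.

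**Step 2.** *For large $s=s(M)$, the sets $\{g_n>s\}$ are disjoint and cover $\{\sum g_n>s+\log(2M^4)\}$.*

A bounded holomorphic function vanishing at some of the $c_j$ is at most its norm times the corresponding product of the $e^{-g_j}$. So $\phi_n$ is close to 1 on $\{g_n>s\}$, and close to 0 on $\{g_j>s\}$ for $j\ne n$. This proves disjointness.

Where $\sum g_n>s+\log(2M^4)$, the same estimate gives $|1-\sum\phi_n^2|\le1/2$. Hence $|\phi_n|\ge1/(2M^2)$ for some $n$. This forces $\sum_{j\ne n}g_j\le\log(2M^4)$, and so $g_n>s$.

By Step 1, it remains to prove the following.

**Step 3.** *For large $s$, the connected set $W=\{g_n>s\}$ has cyclic image in $\pi_1(X)$.*

Write $c=c_n$, $g=g_n$ and $\psi=3\phi_n^2-2\phi_n^3$. In this step, lengths and areas refer to the metric $\lambda=|dG|/G$. It is complete on $X\setminus\{o\}$. Away from the critical points it is locally the hyperbolic metric of the upper half-plane, in a holomorphic coordinate with imaginary part $G$.

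The hyperbolic norm of $dG_a$ is $\sinh G_a\ge G_a$. So the hyperbolic metric of $X$ is at most $\|e\|\lambda$. The function $\phi_n(1-\phi_n)$ vanishes at every critical point. Thus (6) and the Schwarz–Pick lemma give
$$|d\psi|=6|\phi_n(1-\phi_n)|\,|d\phi_n|\le C(M)\lambda.$$

Let $G^*$ bound the critical values, independently of $t$. Fix $r<1/100$ such that $2\pi/(100r)>10G^*$ and $\psi$ varies by less than $1/10$ along paths of length at most $100r$. Take $s>1600/r^2$ so large that $|\psi-1|<1/10$ on $W$. Note that $\psi=0$ at every critical point other than $c$.

*Short curves.* Call a nonsingular component of a level set of $G$ *short* if its length is at most $100r$ and $|\psi-1|<1/10$ somewhere on it.

Move such a curve upward along the gradient lines of $G$. By Cauchy's theorem, both its flux $\int *dG$ and $\int\psi*dG$ stay constant. Its length, which is the flux divided by $G$, decreases. Thus $|\psi-1|<3/10$ throughout the motion. There are therefore two possibilities:

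* the curves converge to a closed level path through $c$ and through no other critical point;
* they shrink to $o$. Then the flux is $2\pi$, and the original curve lies in $\{G>10G^*\}$.

Let $Z$ consist of the points joined to $c$, within $\{G=G(c)\}$, by a path of length at most $5r$. It is formed by four arcs issuing from $c$, and contains no other critical point. If these arcs closed into two loops, $Z$ would be a whole level component of length at most $20r$. A level curve just above it would then be short, but would satisfy neither possibility. Hence $\pi_1(Z)$ is cyclic.

*Location of $W$.* Use Hardy's inequality $\int u^2|dG|^2/G^2\le4\int|du|^2$, valid for $u\in W^{1,2}_0(X)$. Taking $u=\min(g,s/2)$, whose Dirichlet integral is $\pi s$, gives
$$\operatorname{area}_\lambda\{g>s/2\}\le16\pi/s<\pi r^2/100.\tag{7}$$

Let $y\in W\setminus\{o\}$ have distance at least $r$ from $c$. No critical point is at distance less than $r$ from $y$. So the exponential map at $y$ is a local isometry from a hyperbolic disk of radius $r$. By Harnack's inequality, $g>s/2$ on the image of the concentric disk of radius $r/10$. By (7), the map is not injective on that smaller disk.

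Two identified points have the same value of $G$, so they differ by a horizontal translation in the half-plane coordinate. By analytic continuation, the same translation closes the level curve through $y$, with length less than $r$.

Thus every point of $W\setminus\{o\}$ is within distance $r$ of $c$, or lies on a short curve of length less than $r$. In particular, at each point of $W$, either $G\le e^rG^*$ or $G>10G^*$. Since $W$ is connected and contains $c$, the second alternative never occurs.

*Projection to $Z$.* Move each point of $W$ along its gradient line to the level $G(c)$. A point on one of the short curves just found lands on a closed path through $c$ of length less than $r$, hence in $Z$.

A point within distance $r$ of $c$ also lands in $Z$. Indeed, a path of length less than $r$ from $c$ stays within distance $2r$ of $c$ during the motion, and becomes a level path of length at most $e^rr$.

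No critical point other than $c$ is encountered. So this is the usual continuous gradient retraction onto a critical level, and it homotopes the inclusion $W\to X$ into $Z$. Since $\pi_1(Z)$ is cyclic, Step 3 and Theorem 5 follow. $\square$
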